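\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\pre}[2]{{}^{#1}{#2}}
\newcommand{\conc}{{}^\frown}
\newcommand{\rest}{{\restriction}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\tcf}{\mathrm{tcf}}
\newcommand{\Proof}{\noindent{\sc Proof}\hspace{0.2in}}
\newcommand{\done}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{mainclaim}[theorem]{Main Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Embedding Cohen algebras one letter at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shelah's theorem on obtaining a Cohen subset of
$\lambda$ from a product of smaller Cohen forcing notions and a scale of
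length $\lambda$. We also derive its consequence for successors of singular
cardinals without quoting pcf theory.
\end{abstract}

David and Friedman asked the following (see \cite[problem 5.1]{Mi}):
\begin{quote}
If we force with $\prod_{n<\omega}\pre{\aleph_n>}2$, must the extension
contain a Cohen subset of $\aleph_{\omega+1}$, generic over the ground model?
\end{quote}

Shelah \cite{Sh} obtained a positive answer in ZFC from
theorem~\ref{main} below. He credits Zapletal with an earlier answer under a
square principle. Golshani and Mohammadpour \cite{GM} later gave another
argument for the case where $\mu$ is a strong limit of countable cofinality,
$\lambda=\mu^+$, and $J$ is the ideal of finite sets. They first collapse
$2^\mu$ by reading segments of the Cohen generics at places given by a scale
(they attribute the collapse to Friedman and Honzik). They then use strategic
closure, a chain condition for a quotient forcing, and the characterization of
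collapsing algebras.

We prove the general theorem. From \cite{Sh} we keep the idea of concatenating
values of a surjection $H$ onto $\pre{\lambda>}2$, and of meeting a dense set
by the choice of the next term. What changes is the input of $H$. In \cite{Sh}
it is assembled from $\mu$ separate bits, each a limit modulo $J$. This
requires replacing the scale by a sequence of partial functions with a
disjointness property, and showing that $\mu$ bits can be prescribed
simultaneously. Here we enlarge the alphabets, so that one letter in each
coordinate makes up a whole input. Those steps then disappear: any scale works
as it stands, and a dense set is met by appending one letter to each
coordinate. For the original question, think of a letter in coordinate
$\aleph_{n+1}$ as a block of $\aleph_n$ bits.

\begin{definition}\rm
\begin{enumerate}
\item $\pre{\kappa>}Y$ is the set of sequences from $Y$ of length $<\kappa$,
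ordered by extension, and $\lh$ denotes length. Products have full support.
A forcing notion \emph{adds a generic for} $Q\in V$ if it forces that there is
a $V$-generic filter on $Q$.
\item Let $\fa$ be a set of infinite regular cardinals and $J$ a proper ideal
on $\fa$. \emph{Almost all} means all outside a set in $J$. For functions on
$\fa$, we write $f<_Jg$ or $f=_Jg$ if the relation holds at almost all
$\kappa\in\fa$.
\item $\lambda=\tcf(\prod\fa/J)$ means that $\lambda$ is regular and there is
a \emph{scale} of length $\lambda$: a $<_J$-increasing sequence
$\langle f_\alpha:\alpha<\lambda\rangle$ in $\prod\fa$ such that every
$f\in\prod\fa$ is $<_J$ some $f_\alpha$.
\end{enumerate}
\end{definition}

\begin{theorem}[Shelah]\label{main}
Suppose that $\fa$ is a set of regular cardinals with
$\mu=\sup\fa\notin\fa$, and that $J$ is an ideal on $\fa$ containing the
bounded sets. If $\lambda=\tcf(\prod\fa/J)>\mu$ and $2^{<\lambda}=2^\mu$,
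then $\prod_{\kappa\in\fa}\pre{\kappa>}2$ adds a generic for
$\pre{\lambda>}2$.
\end{theorem}

\begin{corollary}[Shelah]\label{cor}
For every singular cardinal $\nu$, the product
$\prod_{\kappa<\nu}\pre{\kappa>}2$ adds a generic for $\pre{\nu^+>}2$.
\end{corollary}

\begin{remark}\rm
In \cite{Sh} the corollary is deduced from the theorem by quoting
\cite[II, theorem 1.5]{CA}: every singular $\nu$ has a cofinal subset $\fa$
of regular cardinals such that $\prod\fa$ has true cofinality $\nu^+$ modulo
the bounded sets. A reader who accepts this result can stop after the proof of
the main claim. The rest of the note shows how to do without it.
\end{remark}

\noindent{\bf Proof of the theorem:}
Let $Q=\pre{\lambda>}2$, so $|Q|=2^\mu$, and let
$\langle f_\alpha:\alpha<\lambda\rangle$ be any scale.

Since $J$ contains the bounded sets, for each $i<\mu$ some $f_\alpha$ exceeds
$i$ almost everywhere. Since $\lambda>\mu$ is regular, one $\alpha$ serves
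for all $i$. For this $\alpha$ put $w(\kappa)=f_\alpha(\kappa)+1$, and let
\[
X_\kappa=\pre{w(\kappa)}2,\qquad X=\prod_{\kappa\in\fa}X_\kappa .
\]
If $y,z\in\pre{\mu}2$ are distinct, then
$y\rest w(\kappa)\ne z\rest w(\kappa)$ for almost all $\kappa$. So $X$ has at
least $2^\mu$ classes modulo $=_J$, and we can fix a surjection
\[
H:X\to Q\quad\text{that is constant on each class.}
\]
Concatenation identifies $\pre{\kappa>}X_\kappa$ with a dense subset of
$\pre{\kappa>}2$. Hence we may force with
$P=\prod_{\kappa\in\fa}\pre{\kappa>}X_\kappa$. For $p\in P$, let
$\lh(p)\in\prod\fa$ be the function $\kappa\mapsto\lh(p_\kappa)$.

\begin{definition}\label{rho}\rm
Let $\eta_\kappa:\kappa\to X_\kappa$ be the generic function in coordinate
$\kappa$. For $f\in\prod\fa$ in $V$, put
$\eta[f]=\langle\eta_\kappa(f(\kappa)):\kappa\in\fa\rangle$. Densely many
conditions decide all of $\eta[f]$, so it belongs to the ground model set $X$.
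Let
\[
\rho=H(\eta[f_0])\conc H(\eta[f_1])\conc\cdots\conc
H(\eta[f_\alpha])\conc\cdots .
\]
\end{definition}

\begin{mainclaim}
The members of $Q$ that are initial segments of $\rho$ form a $V$-generic
filter.
\end{mainclaim}

\noindent{\bf Proof of the main claim:}
They clearly form a filter. Let $p\in P$ and let $D\subseteq Q$ be dense.
Choose $\alpha$ with $\lh(p)<_Jf_\alpha$. Lengthening $p_\kappa$ wherever it is
shorter than $f_\alpha(\kappa)$, we may assume that
\begin{equation}
f_\beta<_J\lh(p)=_Jf_\alpha\qquad\text{for all }\beta<\alpha.
\tag{$*$}
\end{equation}

For $\beta<\alpha$, the letter $p_\kappa(f_\beta(\kappa))$ is defined for
almost all $\kappa$. So $p$ decides the class of $\eta[f_\beta]$, and with it
$H(\eta[f_\beta])$. Thus $p$ decides the concatenation $s$ of the first
$\alpha$ terms of $\rho$, and $s\in Q$ because $\lambda$ is regular. As $D$ is
dense and $H$ is onto, there is $x\in X$ with $s\conc H(x)\in D$. Put
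\[
q_\kappa=p_\kappa\conc\langle x(\kappa)\rangle\qquad(\kappa\in\fa).
\]
Since $\lh(p)=_Jf_\alpha$, the condition $q$ forces $\eta[f_\alpha]=_Jx$.
It therefore forces that $s\conc H(x)$ is an initial segment of $\rho$.
This proves the main claim and the theorem. \done

\bigskip

We turn to the corollary. Below a strong limit, a scale can be found by a
classical least upper bound argument. It is not new (compare \cite{Jon} and
\cite{Je}), and we include it for completeness.

\begin{lemma}\label{scale}
If $\nu$ is a singular strong limit cardinal, then the hypotheses of
theorem~\ref{main} hold for some $\fa$ and $J$, with $\mu=\nu$ and
$\lambda=\nu^+$.
\end{lemma}

\Proof
Let $\theta=\cf(\nu)$, let $\langle\nu_i:i<\theta\rangle$ be an increasing
sequence of infinite cardinals with limit $\nu$, and let $U$ be an ultrafilter
on $\theta$ containing the final segments. Any family
$\{g_\xi:\xi<\nu\}\subseteq\prod_i\nu_i^+$ is strictly bounded modulo $U$ by
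$i\mapsto\sup_{\xi<\nu_i}(g_\xi(i)+1)$, which lies in the same product. So
this product contains a $<_U$-increasing sequence
$\langle g_\alpha:\alpha<\nu^+\rangle$. We find a least upper bound for it in
the linear order $\pre{\theta}{(\nu+1)}/U$.

Closing off in $\theta^+$ steps, choose $S\subseteq\nu+1$ with $\nu\in S$ and
$|S|\le2^\theta$ such that, whenever an upper bound in $\pre{\theta}S$ is not
least, there is a strictly smaller upper bound in $\pre{\theta}S$. Let
$h_\alpha(i)$ be the least member of $S$ that is $\ge g_\alpha(i)$. Since
$|\pre{\theta}S|\le2^\theta<\nu$, one function $h$ equals $h_\alpha$ for
unboundedly many $\alpha$, and so is an upper bound. If $h'\in\pre{\theta}S$
is an upper bound, then $g_\alpha\le_Uh'$ gives $h_\alpha\le_Uh'$ for each
$\alpha$, so $h\le_Uh'$. By the choice of $S$, $h$ is a least upper bound.

The initial segment below $h$ therefore has cofinality $\nu^+$. In particular,
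after a change on a $U$-null set, every $h(i)$ is a nonzero limit ordinal. Let
$\kappa_i=\cf(h(i))<\nu$. Then $\prod_i\kappa_i/U$ embeds cofinally into
$\prod_ih(i)/U$, so it too has cofinality $\nu^+$. For each cardinal
$\tau<\nu$ we have $\tau^\theta<\nu$, and hence $\{i:\kappa_i>\tau\}\in U$.
We may thus assume that all $\kappa_i$ exceed $\theta$. Put
\[
\fa=\{\kappa_i:i<\theta\},\qquad
J=\{\fb\subseteq\fa:\{i:\kappa_i\in\fb\}\notin U\}.
\]
Then $\sup\fa=\nu\notin\fa$, and $J$ is a prime ideal containing the bounded
sets. The map $f\mapsto\langle f(\kappa_i):i<\theta\rangle$ embeds the linear
order $\prod\fa/J$ into $\prod_i\kappa_i/U$. Its range is cofinal, since
$g\in\prod_i\kappa_i$ is bounded by the image of the function
$\kappa\mapsto\sup\{g(i):\kappa_i=\kappa\}$, which belongs to $\prod\fa$.
So $\tcf(\prod\fa/J)=\nu^+$. Finally, $2^{<\nu^+}=2^\nu$. \done

\noindent{\bf Proof of the corollary:}
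It suffices that some subproduct adds the generic. If $\nu$ is a strong limit,
apply lemma~\ref{scale} and theorem~\ref{main}. Otherwise we let one of the
factors choose the functions $f_\alpha$ generically.

Fix a cardinal $\sigma$ with $\theta=\cf(\nu)\le\sigma<\nu\le2^\sigma$, and an
increasing sequence $\langle\nu_i:i<\theta\rangle$ of cardinals above $\sigma$
with limit $\nu$. Let $\fa=\{\nu_i^+:i<\theta\}$ and $w(\nu_i^+)=\nu_i$, and
define $X$ and $P$ from $w$ as before. Let $Q=\pre{\nu^+>}2$. We have
$|X|=2^\nu=|Q|$ and $|\prod\fa|\le\nu^\theta\le2^\sigma$, so there are
surjections
\[
H:X\to Q,\qquad F:\pre{\sigma}2\to{\textstyle\prod\fa}.
\]
Force with $\pre{\sigma^+>}{(\pre{\sigma}2)}\times P$, which is dense in the
subproduct indexed by $\{\sigma^+\}\cup\fa$. Let
$\zeta:\sigma^+\to\pre{\sigma}2$ be the first generic, and put
$f_\alpha=F(\zeta(\alpha))$ for $\alpha<\sigma^+$. Define $\rho$ as in
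definition~\ref{rho}, now with $\sigma^+$ terms.

Given a condition $(r,p)$ and a dense set $D\subseteq Q$, let
$\alpha=\lh(r)$, so that $r$ decides $f_\beta$ for all $\beta<\alpha$. As
$|\alpha|\le\sigma<\min\fa$, we can extend $p$ so that $\lh(p)$ exceeds each of
these functions everywhere. As $F$ is onto, we can then append one letter to
$r$ to force $f_\alpha=\lh(p)$. Now $(*)$ holds with $J=\{\emptyset\}$. The
last paragraph of the proof of the main claim applies unchanged, with
$\lambda=\nu^+$, and gives an extension of $(r,p)$ forcing that an initial
segment of $\rho$ lies in $D$. \done

\end{document}
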